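\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\rr{\mathbb R}
\def\rn{{\mathbb R^n}}
\def\ez{\epsilon}
\def\vz{\varphi}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\cl{\mathcal L}
\def\ce{\mathcal E}
\def\one{\mathbf 1}
\def\two{\mathrm{II}}

\begin{document}

\title{\Large\bf Optimal conditions on the coefficients for global second order regularity of $p$-Laplacian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\rn$ be a bounded convex domain, $1<p<\infty$, and let $A$ be uniformly elliptic. For the equation $-\dv(\langle ADu,Du\rangle^{\frac{p-2}2}ADu)=f$ with zero Dirichlet or Neumann data, we determine exactly which bounds on the distribution function of $|DA|$ imply
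$$\|D[|Du|^{p-2}Du]\|_{L^2(\Omega)}+\|D[|\sqrt ADu|^{p-2}ADu]\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}.$$
The answer changes at $p=n/2$. For $p\le n/2$ the optimal condition is $DA\in L^{n,\infty}$, with no smallness. For $p>n/2$ smallness is needed, but only on average over many scales. We also treat Lipschitz domains. For $p\le n/2$ the estimate holds whenever $DA\in L^{n,\infty}$ and $\partial\Omega\in W^2L^{n-1,\infty}$, again with no smallness.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge2$, be a bounded convex domain. A solution of the Poisson equation $-\Delta u=f$ with zero Dirichlet or Neumann data satisfies $\|D^2u\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}$; see \cite{Gr}. Denote by $\ce_L(\Omega)$ the class of measurable symmetric matrix fields with $L^{-1}I\le A\le LI$ in $\Omega$. The estimate persists for $-\dv(ADu)=f$ if $A\in\ce_L(\Omega)$ and
\begin{equation}\label{old}
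DA\in L^n(\Omega)\ \text{ when }n\ge3,\qquad DA\in L^q(\Omega)\text{ for some }q>2\ \text{ when }n=2.
\end{equation}
This condition goes back to Miranda \cite{Mi}. For linear equations see also \cite{GM}, where $DA\in L^{n,\infty}$ is allowed under a smallness assumption, and \cite{Pe}, where the Gagliardo--Nirenberg inequality is used to handle $DA$. In the plane $DA\in L^2$ is not enough \cite{CFMOZ,CMR}.

Cianchi and Maz'ya \cite{CM} found the nonlinear counterpart: for the $p$-Laplace equation, $f\in L^2(\Omega)$ gives $|Du|^{p-2}Du\in W^{1,2}(\Omega)$. Autonomous anisotropic operators were treated in \cite{ACCFM}, and interior $L^q$ estimates for the $p$-Laplacian were obtained recently in \cite{DKM}.

Our subject is the role of the coefficients. For $1<p<\infty$ put
$$|\xi|_A=\langle A\xi,\xi\rangle^{1/2},\qquad V_A(\xi)=|\xi|_A^{p-2}A\xi,\qquad V(\xi)=|\xi|^{p-2}\xi,$$
and consider
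\begin{equation}\label{eq}
\cl_Au:=-\dv V_A(Du)=f\ \text{ in }\Omega,\qquad u=0\ \text{ or }\ ADu\cdot\nu=0\ \text{ on }\partial\Omega.
\end{equation}
Here $\nu$ is the outer normal, and $\int_\Omega f=0$ in the Neumann case. Solutions are understood in the generalized sense of \cite{CM17}, recalled in Section 5. We call $A$ \emph{regular in $\Omega$} if there is $C$ such that, for both problems and all data $f\in L^2(\Omega)$, the fields $V_A(Du)$ and $V(Du)$ lie in $W^{1,2}(\Omega)$ and
\begin{equation}\label{est}
\|DV_A(Du)\|_{L^2(\Omega)}+\|DV(Du)\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}.
\end{equation}
Miao, Peng and Zhou \cite[Theorem 1.1]{MPZ} proved that every $A\in\ce_L(\Omega)$ satisfying \eqref{old} is regular.

Condition \eqref{old} restricts only the distribution function of $|DA|$. We find the weakest hypothesis of this kind. For a function $g$, extended by zero, let $g^*$ be the decreasing rearrangement of $|g|$, and let $g^\sharp(r)=g^*(|B_r|)$, $0<r\le1$, be its radial profile. Set
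$$\vz(r)=r^{n-2}\ \text{ if }n\ge3,\qquad \vz(r)=1/\log(e/r)\ \text{ if }n=2,$$
so that $\vz(r)$ is comparable to the capacity of $B_r$. For a nonincreasing $h:(0,1]\to[0,\infty)$ we consider two conditions, each to hold with some finite $N$:
\begin{align}
\int_{B_r}h(|x|)^2\,dx&\le N\vz(r)&&\text{for }0<r\le1,\tag{H1}\label{H1}\\
\int_r^{r'}h(\rho)\,d\rho&\le\delta\log\frac{\vz(r')}{\vz(r)}+N&&\text{for }0<r<r'\le1.\tag{H2}\label{H2}
\end{align}
Condition \eqref{H1} implies $h(r)\le C/r$, and is equivalent to this bound when $n\ge3$.

\begin{thm}\label{main}
Let $\Omega\subset\rn$ be a bounded convex domain, $n\ge2$, $1<p<\infty$, and let $h:(0,1]\to[0,\infty)$ be nonincreasing. The following are equivalent.
\begin{enumerate}
\item[(a)] Every uniformly elliptic symmetric $A\in W^{1,1}(\Omega)$ with $|DA|^\sharp\le Kh$ for some constant $K$ is regular in $\Omega$.
\item[(b)] The function $h$ satisfies \eqref{H1} and, if $p>n/2$, it also satisfies \eqref{H2} for every $\delta>0$ (with $N$ depending on $\delta$).
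\end{enumerate}
Moreover, for $A\in\ce_L(\Omega)$ with $|DA|^\sharp\le h$, a single value $\delta=\delta_\sharp(n,p,L,\Omega)>0$ in (b) is sufficient. If (b) fails, there is a matrix as in (a) for which the bound on $DV_A(Du)$ fails under each of the two boundary conditions.
\end{thm}

\begin{cor}\label{cor}
Let $\Omega$ be bounded and convex, and let $A\in\ce_L(\Omega)$.
\begin{enumerate}
\item[(i)] If $1<p\le n/2$, then $A$ is regular whenever $DA\in L^{n,\infty}(\Omega)$. Every rearrangement invariant space with this property is contained in $L^{n,\infty}(\Omega)$.
\item[(ii)] If $n\ge3$ and $p>n/2$, then $A$ is regular whenever $DA\in L^{n,q}(\Omega)$ with $q<\infty$. This is false for $q=\infty$.
\item[(iii)] If $n=2$, then $DA\in L^2(\log L)^\beta(\Omega)$ is a sufficient condition exactly when $\beta\ge1$.
\end{enumerate}
\end{cor}

Indeed, in the positive statements (b) follows from H\"older's inequality. For the negative ones in (ii) and (iii), take $h=1/r$ and $h=r^{-1}\log^{-\gamma}(e/r)$ with $(1+\beta)/2<\gamma<1$. Even for $p>n/2$ and $n\ge3$, condition (b) does not force $rh(r)\to0$: it holds for $h=\sum_k\rho_k^{-1}\one_{(0,\rho_k]}$ with $\rho_k=2^{-k^2}$.

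For nonconvex Lipschitz domains, \cite{CM} and \cite[Theorem 1.2]{MPZ} require the boundary curvature to be locally small in $L^{n-1,\infty}$ (in $L^{1,\infty}\log L$ if $n=2$). The same conditions on $h$ replace this assumption.

\begin{thm}\label{lip}
Let $\Omega$ be a bounded Lipschitz domain, $1<p<\infty$, and let $h$ be nonincreasing and satisfy \eqref{H1}. Suppose that near each boundary point $\Omega$ is the epigraph of a function $\psi\in W^{2,1}(B')$, where $B'$ is a ball of $\rr^{n-1}$, such that $|D\psi|\le L_\Omega$ and
\begin{equation}\label{chart}
\int_E|D^2\psi|\le r^{n-1}h(r)\qquad\text{for }E\subset B',\ |E|\le r^{n-1},\ 0<r\le1.
\end{equation}
Let $A\in\ce_L(\Omega)\cap W^{1,1}(\Omega)$ and $|DA|^\sharp\le h$. There is $\delta_*=\delta_*(n,p,L,L_\Omega)>0$ such that $A$ is regular in $\Omega$ if either $p\le n/2$, or \eqref{H2} holds with $\delta=\delta_*$.

In particular, if $p\le n/2$, then \eqref{est} holds whenever $DA\in L^{n,\infty}(\Omega)$ and $\partial\Omega\in W^2L^{n-1,\infty}$.
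\end{thm}

The result of \cite{MPZ} corresponds to $h=|DA|^\sharp+c/r$ for $n\ge3$ and $h=|DA|^\sharp+c/(r\log(e/r))$ for $n=2$, with $c$ small. Theorem \ref{lip} also shows that counterexamples with large curvature, such as those invoked in \cite{CM,MPZ}, can exist only when $p>n/2$. To see where this threshold comes from, let $u$ be homogeneous of degree $\lambda$. Then $DV(Du)$ has degree $(p-1)(\lambda-1)-1$, which is square integrable at the origin when $(p-1)(1-\lambda)<(n-2)/2$. This holds for all $\lambda>0$ precisely when $p\le n/2$.

Continuity of $A$ is another substitute for smallness, and it works for every $p$.

\begin{thm}\label{cont}
Let $\Omega$ be bounded and convex, $1<p<\infty$, and let $A\in\ce_L(\Omega)\cap W^{1,1}(\Omega)$ be uniformly continuous, with modulus $\varpi$. Then $A$ is regular in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge3$ and $DA\in L^{n,\infty}(\Omega)$;
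\item[(ii)] $\int_0^1\varpi(r)\frac{dr}r<\infty$ and, for some finite $N$,
\begin{equation}\label{trace}
\int_\Omega|DA|^2\phi^2\le N\|\phi\|^2_{W^{1,2}(\rn)}\qquad\text{for all }\phi\in W^{1,2}(\rn).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The constant in \eqref{est} given by Theorem \ref{main} depends on $A$ only through $L$ and $N$. For instance, if $n\ge3$ and $A\in W^{1,n}(\Omega)$, it depends only on $L$ and $\|DA\|_{L^n(\Omega)}$, while the constant in \cite{MPZ} involves the modulus of integrability of $|DA|^n$. Note also that Theorem \ref{main} characterizes classes of coefficients; we do not characterize the individual regular matrices.
\end{rem}

All the positive results come from one local estimate. Let $\Omega$ be bounded and convex with diameter $d$, and fix $0<\vartheta<|\Omega|/d^n$. A constant is \emph{structural} if it depends only on $n,p,L,\vartheta$. Let $X=W^{1,p}_0(\Omega)$ in the Dirichlet case and $X=W^{1,p}(\Omega)$ in the Neumann case. For a ball $B$ put $X(B)=\{\phi\in X:\phi=0\text{ a.e. in }\Omega\setminus B\}$. We say that $u\in X$ \emph{solves $\cl_Au=f$ in $B$} if
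$$\int_\Omega V_A(Du)\cdot D\phi=\int_\Omega f\phi\qquad\text{for all }\phi\in X(B).$$
We write $DA\prec h$ if $\int_E|DA|^t\le\int_{B_r}h(|x|)^t\,dx$ whenever $t\ge1$, $r\le1$, $E\subset\Omega$ and $|E|\le|B_r|$. This follows from $|DA|^\sharp\le h$. The hypotheses to be covered are the following.
\begin{enumerate}
\item[(C1)] $DA\prec h$, \eqref{H1} holds, and $p\le n/2$.
\item[(C2)] $DA\prec h$, \eqref{H1} holds, and \eqref{H2} holds with $\delta=\delta_\sharp$.
\item[(C3)] $DA\prec h$, \eqref{H1} holds, $n\ge3$, and $A$ has modulus of continuity $\varpi$.
\item[(C4)] $A$ is as in Theorem \ref{cont}(ii).
\end{enumerate}
We first work under the assumption
\begin{enumerate}
\item[(S)] $\Omega$ is bounded, convex and smooth, $A\in\ce_L(\Omega)\cap C^\infty(\overline\Omega)$, and $f\in C^\infty(\overline\Omega)$.
\end{enumerate}

\begin{thm}\label{smooth}
There is a structural $\delta_\sharp>0$ with the following property. Assume (S) and one of (C1)--(C4). Let $u$ solve $\cl_Au=f$ in a ball $B$ of radius $R<\min\{1,d/10\}$. Then
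\begin{equation}\label{loc}
\|V_A(Du)\|_{W^{1,2}(\Omega\cap\frac14B)}+\|V(Du)\|_{W^{1,2}(\Omega\cap\frac14B)}\le C\mathbf E,\qquad \mathbf E:=\|f\|_{L^2(\Omega)}+\|V(Du)\|_{L^1(\Omega)},
\end{equation}
where $C$ depends only on $n,p,L,\vartheta,R,N$, and on $\varpi$ in cases (C3) and (C4).
\end{thm}

Section 2 derives Theorem \ref{smooth} from two key lemmas, which are proved in Sections 3 and 4. In Section 5 we remove (S) and obtain the positive results. Section 6 proves the necessity in Theorem \ref{main}.

As in \cite{MPZ}, the problem reduces to bounding $\int|DA|^2|V(Du)|^2$. There this term is absorbed into the left hand side, which requires smallness. We do not absorb it. We estimate it directly, by a pointwise bound for $V(Du)$ that records how much each scale can amplify the gradient.

\section{Proof of Theorem \ref{smooth}}

In Sections 2--4 we assume (S), and $u,B,R$ are as in Theorem \ref{smooth}. The first key lemma is a local form of \cite[Lemmas 2.2 and 2.3(i)]{MPZ}.

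\begin{lem}\label{key1}
There is $C=C(n,p,L)$ such that, for $\zeta\in C_c^\infty(B)$,
$$\int_\Omega\zeta^2\big(|DV_A(Du)|^2+|DV(Du)|^2\big)\le C\int_\Omega\zeta^2f^2+C\int_\Omega\big(\zeta^2|DA|^2+|D\zeta|^2\big)|V(Du)|^2.$$
\end{lem}

For the second, fix $x\in\Omega':=\Omega\cap\frac12B$ and write
$$\Omega_r=\Omega\cap B_r(x),\qquad \|g\|_{t,r}=\Big(\fint_{\Omega_r}|g|^t\Big)^{1/t},\qquad r_j=16^{-j}R/4.$$
By convexity, $\vartheta r^n\le|\Omega_r|\le|B_r|$ for $r\le d$, and the Sobolev--Poincar\'e inequalities hold on $\Omega_r$ with structural constants. With an exponent $s$ to be fixed, put
$$A_j=\fint_{\Omega_{r_j}}A,\qquad\omega_j=\|A-A_j\|_{s,r_j},$$
$$F_0=r_0\|f\|_{1,2r_0}+\|V(Du)\|_{1,2r_0},\qquad F_j=r_j\|f\|_{1,r_j}\quad(j\ge1).$$

\begin{lem}\label{key2}
There are structural constants $s>2$, $\alpha\in(0,1)$, $\kappa$ and $C$ such that
\begin{equation}\label{P1}
|V(Du(x))|\le C\sum_{j\ge0}F_j\exp\Big(\kappa\sum_{i\ge j}\omega_i\Big)
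\end{equation}
and, for every $l\ge0$,
\begin{equation}\label{P2}
|V(Du(x))|\le C\exp\Big(\kappa\sum_{i\ge l}\omega_i\Big)\Big\{\sum_{j\le l}\Big(\frac{r_j}{r_l}\Big)^{(1-\alpha)(p-1)}F_j+\sum_{j>l}F_j\Big\}.
\end{equation}
\end{lem}

Lemma \ref{key2} belongs to the theory of gradient potential estimates of Duzaar--Mingione \cite{DM} and Kuusi--Mingione \cite{KM12,KM13}; for $p$ near $1$ see \cite{DZ,NP}. We need a version that holds up to a convex boundary and assumes no modulus of continuity for $A$.

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $g=(1+|DA|)\one_{\Omega\cap B}$, and extend $f$ by zero. By Lemma \ref{key1} it is enough to prove
\begin{equation}\label{goal}
\int_{\Omega'}g^2|V(Du)|^2\le C\mathbf E^2.
\end{equation}

In case (C4) we have $\sum_i\omega_i\le\sum_i\varpi(2r_i)\le C$. So \eqref{P1} gives $|V(Du)|\le C\mathbf E+C\,\mathcal G*|f|$ in $\Omega'$, where $\mathcal G$ is the Bessel kernel of order one. Since $\|\mathcal G*|f|\|_{W^{1,2}(\rn)}\le C\|f\|_{L^2}$, \eqref{goal} follows from \eqref{trace}. From now on we assume one of (C1)--(C3).

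\medskip\noindent{\it Step 1. A stopping scale.}
Let $q=ns/(n+s)\in(1,n)$, let $M$ be the Hardy--Littlewood maximal operator, and let $g_q=(M(g^q))^{1/q}$. The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{sp}
\omega_i\le Cr_i\|DA\|_{q,r_i}\le Cr_ig_q(x).
\end{equation}
Let $l(x)$ be the least $l\ge0$ with $r_lg_q(x)\le1$. As $g\le g_q$ in $\Omega'$,
\begin{equation}\label{fine}
\sum_{i\ge l(x)}\omega_i\le C,\qquad g(x)\sum_{j>l(x)}F_j\le Cg(x)r_{l(x)}Mf(x)\le CMf(x).
\end{equation}
By \eqref{H1}, $\|g\|_{L^{n,\infty}}\le C$, and hence $\|g_q\|_{L^{n,\infty}}\le C$ because $q<n$. So $\{x\in\Omega':l(x)\ge j\}$ has measure at most $Cr_j^n$. Put
$$d_j=r_j^{2-n},\qquad W_j=\sum_{i\le j}d_i,\qquad\mu_l=\int_{\{x\in\Omega':\,l(x)=l\}}g^2.$$
Then $W_j$ is comparable to $1/\vz(r_j)$, and \eqref{H1} yields
\begin{equation}\label{mu}
\sum_{l\ge j}\mu_l\le C/W_j.
\end{equation}
Let $a_j=d_j^{-1/2}\sup_{x\in\Omega'}F_j$. Then $a_0\le C\mathbf E$, and $a_j\le Cr_j^{n/2}f^{**}(r_j^n)$ for $j\ge1$, where $f^{**}(t)=\frac1t\int_0^tf^*$. By Hardy's inequality,
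\begin{equation}\label{aj}
\sum_ja_j^2\le C\mathbf E^2.
\end{equation}

\medskip\noindent{\it Step 2. The scales above $r_{l(x)}$.}
We claim that, for some $\beta\in(0,\frac12)$,
\begin{equation}\label{coarse}
g|V(Du)|\le CMf+Cg\,P_{l(x)}\ \text{ in }\Omega',\qquad P_l:=\sum_{j\le l}\Big(\frac{W_l}{W_j}\Big)^\beta d_j^{1/2}a_j.
\end{equation}
In case (C1) we have $n\ge3$, and the claim follows from \eqref{P2} and \eqref{fine} with
$$\beta=\frac{(1-\alpha)(p-1)}{n-2}\le\frac{1-\alpha}2.$$
In the other two cases it follows from \eqref{P1} and \eqref{fine}, with $\beta=\frac14$, once we show that
\begin{equation}\label{sumom}
\kappa\sum_{i=j}^l\omega_i\le\frac14\log\frac{W_l}{W_j}+C\qquad(j\le l).
\end{equation}
In case (C3) this holds because $\omega_i\le\varpi(2r_i)\to0$ and $W_j$ grows geometrically. In case (C2), \eqref{sp} and the monotonicity of $h$ give, with structural constants,
$$\omega_i\le Cr_i^{1-n/q}\Big(\int_0^{r_i}h^q\rho^{n-1}d\rho\Big)^{1/q}\le C\int_0^{r_i}h(\rho)\Big(\frac\rho{r_i}\Big)^{n/q-1}d\rho.$$
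Sum over $i$, and use $h(\rho)\le C/\rho$ on $(0,r_l)$. We get $\sum_{i=j}^l\omega_i\le C_1\int_{r_l}^{r_j}h+C$ with $C_1$ structural. Thus \eqref{H2} gives \eqref{sumom} if $\delta_\sharp=1/(4\kappa C_1)$.

\medskip\noindent{\it Step 3. Summation.}
Fix $0<\eta<1-2\beta$. By the Cauchy--Schwarz inequality and $d_j=W_j-W_{j-1}$,
$$P_l^2\le W_l^{2\beta}\Big(\sum_{j\le l}W_j^{-2\beta-\eta}d_j\Big)\sum_{j\le l}W_j^\eta a_j^2\le CW_l^{1-\eta}\sum_{j\le l}W_j^\eta a_j^2.$$
Grouping the indices with $2^mW_j\le W_l<2^{m+1}W_j$, we obtain from \eqref{mu} that $\sum_{l\ge j}\mu_lW_l^{1-\eta}\le CW_j^{-\eta}$. Hence $\sum_l\mu_lP_l^2\le C\sum_ja_j^2$. Together with \eqref{aj} and \eqref{coarse}, this proves \eqref{goal}.
\end{proof}

\section{Proof of key Lemma \ref{key1}}

We include a short proof. The use of different divergence terms for the two boundary conditions is the idea of \cite{MPZ}.

For $0<\ez\le1$ let $u_\ez$ minimize $\int_\Omega\big(\frac1p(|Dv|_A^2+\ez)^{p/2}-fv\big)$ over $v\in u+X(B)$. Then $u_\ez\to u$ in $W^{1,p}(\Omega)$. By the gradient H\"older estimates for Dirichlet and conormal problems (\cite{Li}; for local statements see \cite[Theorems 1.1--1.3]{An}), the $Du_\ez$ are bounded and equicontinuous on compact subsets of $\overline\Omega\cap B$. With Schauder theory this gives
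\begin{equation}\label{reg}
u_\ez\in C^\infty(\overline\Omega\cap B),\qquad Du_\ez\to Du\ \text{ locally uniformly in }\overline\Omega\cap B.
\end{equation}
For tangent vectors $\tau,\tau'$ let $\two(\tau,\tau')=\partial_\tau\nu\cdot\tau'$. By convexity $\two\ge0$. Tangential differentiation gives, on $\partial\Omega\cap B$:
\begin{align}
&\text{if }Z\cdot\nu=0,&&\text{then }\ ((Z\cdot D)Z)\cdot\nu=-\two(Z,Z);\label{bN}\\
&\text{if }v=0,&&\text{then }\ Dv=v_\nu\nu\ \text{ and }\ D^2v\,\tau\cdot\tau'=v_\nu\two(\tau,\tau').\label{bD}
\end{align}

\begin{proof}[Proof of Lemma \ref{key1}]
Write $v=u_\ez$, $\mu=(|Dv|_A^2+\ez)^{\frac{p-2}2}$, $Z=ADv$ and $\sigma=\mu Z$. Then
$$D\sigma=\mu\,\mathsf B D^2v+O(\mu|DA||Dv|),\qquad\mathsf B=A+(p-2)\frac{Z\otimes Z}{|Dv|_A^2+\ez}.$$
The matrix $\mathsf B$ is symmetric and uniformly elliptic, and $\tr[(\mathsf BD^2v)^2]=|\mathsf B^{1/2}D^2v\,\mathsf B^{1/2}|^2$. Therefore
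\begin{equation}\label{ptw}
c\mu^2|D^2v|^2-C\mu^2|DA|^2|Dv|^2\le\tr[(D\sigma)^2]=f^2-\dv T,
\end{equation}
where $T=\sigma\dv\sigma-(\sigma\cdot D)\sigma=\mu^2(Z\dv Z-(Z\cdot D)Z)$.

In the Neumann case put $Y=0$. Then $T\cdot\nu\ge0$ by \eqref{bN}. In the Dirichlet case put
$$Y=\mu^2\big[(\dv A\cdot Dv)Z-((Z\cdot D)A)Dv\big],\qquad\text{so that}\qquad T-Y=\mu^2\big[\tr(AD^2v)Z-AD^2v\,Z\big].$$
The second derivatives of $A$ cancel in $\dv Y$, whence
$$|\dv Y|\le C\mu^2\big(|DA||Dv||D^2v|+|DA|^2|Dv|^2\big).$$
The matrix $\mathsf N=\langle A\nu,\nu\rangle A-A\nu\otimes A\nu$ is nonnegative and annihilates $\nu$. So \eqref{bD} gives $(T-Y)\cdot\nu=\mu^2v_\nu\tr(\mathsf ND^2v)=\mu^2v_\nu^2\tr(\mathsf N\,\two)\ge0$.

In both cases
$$-\int_\Omega\zeta^2\dv T\le\int_\Omega\big(2|\zeta||D\zeta||T-Y|+\zeta^2|\dv Y|\big),\qquad|T-Y|\le C\mu^2|Dv|\big(|D^2v|+|DA||Dv|\big).$$
Now \eqref{ptw} and Young's inequality give
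$$\int_\Omega\zeta^2\mu^2|D^2v|^2\le C\int_\Omega\zeta^2f^2+C\int_\Omega(\zeta^2|DA|^2+|D\zeta|^2)\mu^2|Dv|^2.$$
The gradients of $\sigma$ and of $(|Dv|^2+\ez)^{\frac{p-2}2}Dv$ are bounded by $C\mu(|D^2v|+|DA||Dv|)$. We conclude by letting $\ez\to0$ and using \eqref{reg}.
\end{proof}

\section{Proof of key Lemma \ref{key2}}

In this section the balls $B_r$ are centered at $x$, we have $r\le r_0$, and constants are structural unless stated otherwise. Put
$$G(\xi)=|\xi|^{\frac{p-2}2}\xi,\qquad\bar p=\min\{p,2\},\qquad\gamma=\tfrac12(1-1/\bar p),\qquad c_0=1/(4\sqrt L).$$
We use the standard equivalences
\begin{equation}\label{mono}
(V_A(\xi)-V_A(\eta))\cdot(\xi-\eta)\approx(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\approx|G(\xi)-G(\eta)|^2.
\end{equation}
With $\Delta=|G(\xi)-G(\eta)|$ they imply
\begin{equation}\label{diff}
|\xi-\eta|\le C\Delta^{2/p}+C|\eta|^{\frac{2-p}2}\Delta\quad(p<2),\qquad|\xi-\eta|\le C\Delta+C\one_{\{|\eta|<c_0\}}\quad(p\ge2).
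\end{equation}

\subsection{Homogeneous equations}

We need two classical facts which use only the ellipticity of $A$. There are structural $p_1>p$ and $\alpha\in(0,\frac12)$ such that every solution of $\cl_Aw=0$ in $B_r$ satisfies
\begin{align}
\|Dw\|_{p_1,r/2}^{p/2}&\le C\|G(Dw)\|_{\gamma,r},\label{geh}\\
\|Dw\|_{p,\rho}&\le C(r/\rho)^{1-2\alpha}\|Dw\|_{p,r/2}\qquad(0<\rho\le r/2).\label{dg}
\end{align}
The first is Gehring's reverse H\"older inequality, in which the exponent on the right may be lowered at will. The second is De Giorgi's H\"older estimate combined with Caccioppoli's inequality. See \cite[Chapters 6 and 7]{Gi} for the interior and Dirichlet cases. The Neumann case reduces to the interior one by bi-Lipschitz flattening and even reflection; the Lipschitz character of $\Omega$ is controlled by $\vartheta$. We define $s$ by $2/s+p/p_1=1$.

The sign of the boundary curvature enters through the next lemma.

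\begin{lem}\label{frozen}
Let $\bar A\in\ce_L(\Omega)$ be constant, let $v$ solve $\cl_{\bar A}v=0$ in $B_r$, and put $z=|Dv|_{\bar A}^p$. Then
\begin{equation}\label{sup}
\sup_{\Omega_{r/2}}z\le m+C\|(z-m)_+\|_{\gamma/2,r}\qquad\text{for all }m\ge0.
\end{equation}
If $z\le1$ in $\Omega_{r/2}$, then
\begin{equation}\label{har}
\fint_{\Omega_{r/8}}(1-z)\le C\Big(1-\sup_{\Omega_{r/8}}z\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $v_\ez$ be the regularization of $v$ as in Section 3, and let $z_\ez=(|Dv_\ez|_{\bar A}^2+\ez)^{p/2}$. We claim that
\begin{equation}\label{sub}
\int_\Omega\mathsf bDz_\ez\cdot D\phi\le0\qquad\text{for }0\le\phi\in C_c^\infty(B_r),
\end{equation}
where $\mathsf b$ is symmetric with structural ellipticity bounds. Note that $\phi$ need not vanish on $\partial\Omega$.

Linear changes of variables preserve convexity, so to prove \eqref{sub} we may take $\bar A=I$. Drop the index $\ez$ from $v_\ez$, and put $\mu=(|Dv|^2+\ez)^{\frac{p-2}2}$ and $\mathsf b=I+(p-2)\frac{Dv\otimes Dv}{|Dv|^2+\ez}$. Then $\tr(\mathsf bD^2v)=0$ and $\dv(\mu\mathsf bD\partial_kv)=0$. Since $Dz_\ez=p\mu D^2v\,Dv$, we get
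$$\dv(\mathsf bDz_\ez)=p\mu\tr[\mathsf b(D^2v)^2]\ge0.$$
In the Neumann case $\mathsf b\nu=\nu$, and \eqref{bN} gives $\mathsf bDz_\ez\cdot\nu=-p\mu\,\two(Dv,Dv)\le0$. In the Dirichlet case $\mathsf b\nu=b\nu$ for a scalar $b$, and $\mathsf b$ is the identity on tangent vectors. The equation and \eqref{bD} give $b\,v_{\nu\nu}=-v_\nu\tr\two$, so $\mathsf bDz_\ez\cdot\nu=-p\mu v_\nu^2\tr\two\le0$. This proves \eqref{sub}.

After flattening and even reflection, $z_\ez$ is thus a subsolution of a linear uniformly elliptic equation in divergence form. Moser's local maximum principle, which holds with any positive exponent, applies to $(z_\ez-m)_+$. The weak Harnack inequality with exponent $1$ applies to $\sup_{\Omega_{r/2}}z_\ez-z_\ez$. See \cite[Chapter 4]{HL}; a covering argument gives the stated radii. Since $z_\ez\to z$ in $L^1(\Omega_r)$ and uniformly in $\Omega_{r/2}$, we obtain \eqref{sup} and \eqref{har}.
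\end{proof}

\subsection{A comparison estimate}

The \emph{replacement} of $u$ in $B_r$ is the function $w\in u+X(B_r)$ which solves $\cl_Aw=0$ in $B_r$. We compare it with an auxiliary function $w'\in W^{1,p}(\Omega)$ for which
\begin{equation}\label{level}
r\|f\|_{1,r}\le F,\qquad\fint_{\Omega_r}\one_{\{|u-w'-c|<kr\}}|G(Du)-G(Dw')|^2\le Fk\quad\text{for all }c\in\rr,\ k>0.
\end{equation}
Let $T_k$ denote truncation at the levels $\pm k$. Condition \eqref{level} holds in two situations.
\begin{enumerate}
\item[(E1)] $w'$ is the replacement of $u$ in $B_{r_j}$, $r\le r_j$, and $F=C(r_j/r)^{n-1}F_j$. To see this, test the difference of the two equations with $T_{kr}(u-w'-c)-T_{kr}(-c)\in X(B_{r_j})$ and use \eqref{mono}.
\item[(E2)] $w'=0$, $r=r_0$, and $F=CF_0$. Here test the equation of $u$ with $\zeta(T_{kr}(u-c)-T_{kr}(-c))$, where $\zeta$ is a cutoff between $B_r$ and $B_{2r}$.
\end{enumerate}

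\begin{lem}\label{comp}
Let $w$ be the replacement of $u$ in $B_r$. Assume \eqref{level}, with $F\le K$ and $\|Dw'\|_{p,r}\le K$. Let $\theta=|\Omega_r\cap\{|Dw'|<c_0\}|/|\Omega_r|$. Then
$$\|G(Du)-G(Dw')\|_{\gamma,r}+\|G(Dw)-G(Dw')\|_{\gamma,r}\le C(K)\sqrt{F(F+\theta)}.$$
\end{lem}

\begin{proof}
By scaling we may take $r=1$, and we may assume $F>0$. Put $y=u-w$ and $y'=u-w'-c$, where $c$ is a median of $u-w'$ in $\Omega_1$. Let
$$e=|G(Du)-G(Dw')|^2+|G(Dw)-G(Dw')|^2,\qquad U_k=\Omega_1\cap\{|y|<k,\ |y'|<k\}.$$
Testing the equations of $u$ and $w$ with $T_k(y)$, and using \eqref{level}, we find
\begin{equation}\label{Uk}
\int_{U_k}e\le CkF.
\end{equation}
We apply \eqref{diff} with $\eta=Dw'$, and with $\xi=Du$ and $\xi=Dw$. When $p<2$ we have $\int_{\Omega_1}|Dw'|^{2-p}\le C(K)$, since $2-p<p$. So for all $p$, H\"older's inequality gives
\begin{equation}\label{Hk}
\int_{\Omega_1\cap\{|y'|<k\}}|Dy'|+\int_{U_k}|Dy|\le CH(k),\qquad H(k):=(kF)^{1/2}+(kF)^{1/\bar p}+\theta.
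\end{equation}
The Poincar\'e inequality for $T_k(y')$ shows that $|\Omega_1\cap\{|y'|\ge k/2\}|\le CH(k)/k$.

Next consider $\chi=(\min\{|y|,k\}-|y'|)_+$. It vanishes outside $B_1$, and $\int_\Omega|D\chi|\le CH(k)$ by \eqref{Hk}. Since $r<d/40$, the domain contains a point at distance $3/2$ from $x$, so $|\Omega_2\setminus\Omega_1|$ is bounded below. The Poincar\'e inequality on $\Omega_2$ therefore gives $\int_\Omega\chi\le CH(k)$. As $\chi\ge k/2$ on $\{|y|\ge k,\ |y'|<k/2\}$, we conclude that
$$|\Omega_1\setminus U_k|\le CH(k)/k.$$
Take $k=t(F+\theta)$ with $t\ge1$. Then $H(k)/k\le t^{-1/2}+F^{2/\bar p-1}t^{-2\gamma}+t^{-1}\le Ct^{-2\gamma}$. By \eqref{Uk} and Chebyshev's inequality,
$$|\Omega_1\cap\{e>t^2F(F+\theta)\}|\le Ct^{-2\gamma}+Ct^{-1}\le Ct^{-2\gamma}.$$
Integration against $t^{\gamma-1}dt$ finishes the proof.
\end{proof}

From now on $w_j$ is the replacement of $u$ in $B_{r_j}$, and $S_j=\|Dw_j\|_{p_1,r_j/2}$.

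\begin{lem}\label{crude}
For every $l\ge0$ we have $S_l^{p-1}\le C\sum_{j\le l}(r_j/r_l)^{(1-\alpha)(p-1)}F_j$.
\end{lem}

\begin{proof}
Condition \eqref{level} is preserved when $u,w'$ are divided by $\lambda$ and $f,F$ by $\lambda^{p-1}$. So Lemma \ref{comp} with $K=1$, together with \eqref{geh}, shows that \eqref{level} alone implies
$$\|Dw\|_{p_1,r/2}^{p-1}\le C\big(\|Dw'\|_{p,r}^{p-1}+F\big).$$
By (E2), $S_0^{p-1}\le CF_0$. By (E1) and \eqref{dg}, for $m>j$,
$$S_m^{p-1}\le C_2(r_j/r_m)^{(1-2\alpha)(p-1)}S_j^{p-1}+C_2(r_j/r_m)^{n-1}F_j.$$
Fix $m_0\ge1$ with $C_2\le16^{m_0\alpha(p-1)}$, and let $\varsigma=(1-\alpha)(p-1)$. Then $S_j^{p-1}\le CF_0$ for $j<m_0$, and
$$r_{j+m_0}^\varsigma S_{j+m_0}^{p-1}\le r_j^\varsigma S_j^{p-1}+Cr_j^\varsigma F_j\qquad(j\ge0).$$
The lemma follows by iteration.
\end{proof}

\subsection{The iteration}

\begin{lem}\label{iter}
There is a structural $\kappa$ such that, for every $l\ge0$,
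$$|V(Du(x))|\le CS_l^{p-1}\exp\Big(\kappa\sum_{i\ge l}\omega_i\Big)+C\sum_{j\ge l}F_j\exp\Big(\kappa\sum_{i\ge j}\omega_i\Big).$$
\end{lem}

\begin{proof}
{\it Step 1. Freezing the coefficients.}
Let $v_j\in w_j+X(B_{r_j/2})$ solve $\cl_{A_j}v_j=0$ in $B_{r_j/2}$, and put $z_j=|Dv_j|_{A_j}^p$. Testing with $w_j-v_j$ gives
$$\fint_{\Omega_{r_j/2}}|G(Dw_j)-G(Dv_j)|^2\le C\fint_{\Omega_{r_j/2}}|A-A_j||Dw_j|^{p-1}|Dw_j-Dv_j|.$$
We apply Young's inequality, using \eqref{mono} if $p\ge2$, and \eqref{diff} and $|A-A_j|^{p'}\le C|A-A_j|^2$ if $p<2$. This bounds the left side by $C\fint|A-A_j|^2|Dw_j|^p$. By H\"older's inequality,
\begin{equation}\label{fr}
\|G(Dw_j)-G(Dv_j)\|_{2,r_j/2}\le C\omega_jS_j^{p/2}.
\end{equation}
Note also that $|A_{j+1}-A_j|+\omega_{j+1}\le C\omega_j\le C$ and $F_{j+1}\le CF_j$.

\medskip\noindent{\it Step 2. The induction hypothesis.}
Take any $\lambda_l>0$ with $\lambda_l^{p-1}\ge C_3(S_l^{p-1}+F_l)$, and define
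\begin{equation}\label{rec}
\lambda_{j+1}^{p-1}=(1+\kappa\omega_j)\lambda_j^{p-1}+\kappa F_j\qquad(j\ge l).
\end{equation}
We shall choose $K_0\ge1$, and then $\kappa$, so that for all $j\ge l$
\begin{equation}\label{ind}
F_j\le\lambda_j^{p-1},\qquad S_j\le K_0\lambda_j,\qquad z_j\le\lambda_j^p\ \text{ in }\Omega_{r_j/4}.
\end{equation}
For $j=l$ this follows from \eqref{fr} and from \eqref{sup} with $m=0$, if $C_3$ is large.

Assume \eqref{ind} for some $j$. By homogeneity we may suppose $\lambda_j=1$. Put
$$\varepsilon=\omega_j+F_j\le C,\qquad m=\sup_{\Omega_{r_{j+1}}}z_j\le1,\qquad\Xi=\varepsilon+\sqrt{\varepsilon(1-m)}\le C\sqrt\varepsilon.$$
By \eqref{rec},
\begin{equation}\label{lam}
\lambda_{j+1}^p\ge1+\kappa\varepsilon.
\end{equation}
In Steps 3 and 4 the constants $C$ may depend on $K_0$, but not on $\kappa$.

\medskip\noindent{\it Step 3. The bound for $S_{j+1}$.}
Let $\theta$ be the proportion of $\Omega_{r_{j+1}}$ on which $|Dw_j|<c_0$. At such a point either $z_j<2^{-p}$, or $|Dv_j|\ge2c_0$ and hence $|G(Dw_j)-G(Dv_j)|\ge c$. So \eqref{har}, applied with $r=r_j/2$, and \eqref{fr} give
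$$\theta\le C(1-m)+C\omega_j^2.$$
Now apply Lemma \ref{comp} with $r=r_{j+1}$ and $w'=w_j$. Using (E1) and \eqref{fr} we get
\begin{equation}\label{close}
\|G(Du)-G(Dv_j)\|_{\gamma,r_{j+1}}+\|G(Dw_{j+1})-G(Dv_j)\|_{\gamma,r_{j+1}}\le C\Xi.
\end{equation}
Since $|Dv_j|\le\sqrt L$ in $\Omega_{r_{j+1}}$, \eqref{geh} yields
\begin{equation}\label{Snew}
S_{j+1}^p\le C_4(1+C\varepsilon),
\end{equation}
where $C_4\ge1$ does not depend on $K_0$. We fix $K_0=C_4^{1/p}$.

\medskip\noindent{\it Step 4. The bound for $z_{j+1}$.}
Let $Q=|G(Dv_{j+1})-G(Dv_j)|$. By \eqref{close}, \eqref{Snew} and \eqref{fr} for the index $j+1$, we have $\|Q\|_{\gamma,r_{j+1}/2}\le C\Xi$. The quantity $|\xi|_{A_{j+1}}^{p/2}$ is a Lipschitz function of $G(\xi)$. Hence, in $\Omega_{r_{j+1}}$,
$$z_{j+1}^{1/2}\le m^{1/2}+C\omega_j+CQ,\qquad\text{and so}\qquad(z_{j+1}-m)_+\le C(\omega_j+Q+Q^2).$$
By \eqref{sup} and Young's inequality,
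\begin{equation}\label{znew}
\sup_{\Omega_{r_{j+1}/4}}z_{j+1}\le m+C\varepsilon+C\sqrt{\varepsilon(1-m)}\le1+C\varepsilon.
\end{equation}
If $\kappa$ is large, \eqref{lam}, \eqref{Snew} and \eqref{znew} give the last two assertions of \eqref{ind} for $j+1$. The first follows from $F_{j+1}\le CF_j\le\kappa F_j$. This closes the induction.

\medskip
By \eqref{close}, $\|G(Du)\|_{\gamma,r_{j+1}}\le C\lambda_j^{p/2}$ for all $j\ge l$. As $Du$ is continuous at $x$, we get $|Du(x)|\le C\sup_j\lambda_j$. Solving \eqref{rec} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key2}]
Insert Lemma \ref{crude} into Lemma \ref{iter}. The choice $l=0$ gives \eqref{P1}, and a general $l$ gives \eqref{P2}.
\end{proof}

\section{Proofs of Theorems \ref{lip} and \ref{cont}, and of sufficiency in Theorem \ref{main}}

We recall from \cite{CM17} what is needed about generalized solutions. Let $\Omega$ be a bounded Lipschitz domain, $A\in\ce_L(\Omega)$ and $f\in L^2(\Omega)$. Problem \eqref{eq} has a generalized solution $u$, which is unique (up to a constant in the Neumann case), and
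\begin{equation}\label{L1}
\|V(Du)\|_{L^1(\Omega)}\le C\|f\|_{L^1(\Omega)}.
\end{equation}
If $f_k\in C_c^\infty(\Omega)$ converge to $f$ in $L^2(\Omega)$, and have mean zero in the Neumann case, then the corresponding weak solutions satisfy $Du_k\to Du$ a.e. along a subsequence.

\begin{lem}\label{rough}
Theorem \ref{smooth} remains true if (S) is replaced by the assumption that $\Omega$ is bounded and convex, $A\in\ce_L(\Omega)\cap W^{1,1}(\Omega)$, and $f\in L^\infty(\Omega)$.
\end{lem}

\begin{proof}
Let $\Omega^k\Subset\Omega$ be smooth convex domains increasing to $\Omega$. Let $A^k$ and $f^k$ be mollifications of $A$ and $f$ at a scale smaller than $\operatorname{dist}(\Omega^k,\partial\Omega)$. By Jensen's inequality and translation invariance, $A^k$ satisfies in $\Omega^k$ the same one of (C1)--(C4) as $A$, with the same $L,h,N,\varpi$.

In the Neumann case put $\psi^k=u$. In the Dirichlet case choose $\psi^k\in C_c^\infty(\Omega^k)$ with $\psi^k\to u$ in $W^{1,p}(\Omega)$. Let $X^k(B)$ be the space $X(B)$ of the domain $\Omega^k$, and let $u^k=\psi^k+\phi^k$, with $\phi^k\in X^k(B)$, solve $\cl_{A^k}u^k=f^k$ in $B$. Then
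\begin{equation}\label{appr}
\int_{\Omega^k}\big(V_{A^k}(Du^k)-V_{A^k}(D\psi^k)\big)\cdot D\phi^k=\int_{\Omega^k}\big(f^k\phi^k-V_{A^k}(D\psi^k)\cdot D\phi^k\big).
\end{equation}
The Poincar\'e inequality holds in $X^k(B)$ uniformly for large $k$, so $\|\phi^k\|_{W^{1,p}(\Omega^k)}$ is bounded. Along a subsequence, $\one_{\Omega^k}(\phi^k,D\phi^k)$ converges weakly in $L^p(\Omega)$ to $(\phi,D\phi)$, with $\phi\in X(B)$. Also $\one_{\Omega^k}f^k\to f$ and $\one_{\Omega^k}V_{A^k}(D\psi^k)\to V_A(Du)$ in $L^{p'}(\Omega)$. Thus the right side of \eqref{appr} tends to $\int_\Omega(f\phi-V_A(Du)\cdot D\phi)=0$. By \eqref{mono}, $\|Du^k-Du\|_{L^p(\Omega^k)}\to0$. Apply Theorem \ref{smooth} to $u^k$ and use lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont} and of sufficiency in Theorem \ref{main}]
If (b) holds for $h$, it holds for $Kh$. So in every case $A$ satisfies one of (C1)--(C4). First let $f\in C_c^\infty(\Omega)$. Cover $\overline\Omega$ by finitely many balls $\frac14B$. Lemma \ref{rough} and \eqref{L1} give
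$$\|V_A(Du)\|_{W^{1,2}(\Omega)}+\|V(Du)\|_{W^{1,2}(\Omega)}\le C\|f\|_{L^2(\Omega)}.$$
For $f\in L^2(\Omega)$, apply this to the approximating solutions $u_k$, and use weak compactness together with $Du_k\to Du$ a.e.
\end{proof}

For Theorem \ref{lip} we note that, if $g^\sharp\le h$ and \eqref{H1} holds, then
\begin{equation}\label{hardy}
\int_{B_1}g^2\phi^2\le\int_{B_1}h(|x|)^2\phi^\sharp(|x|)^2dx\le N\int_0^1(\phi^\sharp)^2d\vz\le CN\int_{B_1}|D\phi|^2\qquad(\phi\in W_0^{1,2}(B_1)).
\end{equation}
The first step is the Hardy--Littlewood inequality, and the second uses the monotonicity of $\phi^\sharp$. The third combines Hardy's inequality (its logarithmic form if $n=2$) with the P\'olya--Szeg\H o inequality.

\begin{proof}[Proof of Theorem \ref{lip}]
As above, it suffices to take $f\in C_c^\infty(\Omega)$ and to bound the two $W^{1,2}$ norms by $C\mathbf E$ near each point of $\overline\Omega$. At an interior point we apply Lemma \ref{rough} with a small ball as the convex domain.

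Now let the origin be a boundary point, with chart $\psi$. Let $\eta$ be a mollifier supported in the unit ball of $\rr^{n-1}$, and set
$$\Phi(x',x_n)=\Big(x',\ (L_\Omega+1)x_n+\int\psi(x'-x_ny)\eta(y)\,dy\Big).$$
Then $1\le\partial_n\Phi_n\le2L_\Omega+1$. For small $\rho$, the map $\Phi$ takes the half ball $B_\rho^+$ onto the intersection of $\Omega$ with a neighbourhood of the origin. It is bi-Lipschitz, with constants depending only on $n$ and $L_\Omega$. Moreover
$$|D^2\Phi(x)|\le C\fint_{|y-x'|<x_n}|D^2\psi(y)|\,dy.$$
Fix $r\le1$. Where $x_n\ge r$, \eqref{chart} gives $|D^2\Phi|\le Ch(r)$. Where $x_n<r$, we use $|D^2\Phi|\le CM(D^2\psi)(x')$. By the inequality $(Mg)^*\le Cg^{**}$ and \eqref{chart}, the right side is at most $Ch(r)$ outside a set of $x'$ of measure $|B_r|/r$. Hence $|D^2\Phi|^\sharp\le Ch$.

Let $\zeta\in C_c^\infty(B_\rho)$ equal $1$ on $B_{\rho/2}$. With $J=\det D\Phi$, put
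$$\tilde u=\zeta\,(u\circ\Phi),\qquad\tilde A=J^{2/p}(D\Phi)^{-1}(A\circ\Phi)(D\Phi)^{-T},\qquad\tilde f=J\,(f\circ\Phi).$$
Relative to the convex domain $B_\rho^+$, the function $\tilde u$ solves $\cl_{\tilde A}\tilde u=\tilde f$ in $B_{\rho/10}$. We have $\tilde A\in\ce_{C_5}(B_\rho^+)$ and $|D\tilde A|^\sharp(r)\le C_5h(r/C_5)$, where $C_5=C_5(n,p,L,L_\Omega)\ge1$. This majorant satisfies \eqref{H1}. It satisfies \eqref{H2} with $C_5^2\delta$ if $h$ does so with $\delta$. The number $\delta_\sharp$ of a half ball does not depend on its radius. So for a suitable $\delta_*$, Lemma \ref{rough} bounds $V_{\tilde A}(D\tilde u)$ and $V(D\tilde u)$ in $W^{1,2}(B^+_{\rho/40})$ by $C\mathbf E$.

Finally, on this set,
$$V_A(Du)\circ\Phi=J^{-1}D\Phi\,V_{\tilde A}(D\tilde u),\qquad V(Du)\circ\Phi=V\big((D\Phi)^{-T}V^{-1}(V(D\tilde u))\big).$$
Both have the form $\Psi(D\Phi,Y)$, where $\|Y\|_{W^{1,2}}\le C\mathbf E$, and $\Psi$ is positively homogeneous of degree one in $Y$ and smooth for $Y\ne0$. Their gradients are thus bounded by $C|DY|+C|D^2\Phi||Y|$. Extend $Y$ to $W^{1,2}_0(B_1)$ and apply \eqref{hardy} to conclude.
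\end{proof}

\section{Proof of necessity in Theorem \ref{main}}

We may assume $0\in\Omega$. Balls are now centered at $0$, and all constructions take place in a small ball compactly contained in $\Omega\cap B_1$.

If $u\in W^{1,p}(\Omega)$ has compact support and $f=\cl_Au\in L^2(\Omega)$, then $u$ is the generalized solution of both problems \eqref{eq}. Indeed, the mollifications of $f$ have mean zero and converge to $f$ in $L^2$ and in the dual of $W^{1,p}(\Omega)$, so the gradients of the corresponding weak solutions converge to $Du$ in $L^p$. It is therefore enough to violate \eqref{est} with compactly supported functions.

\begin{lem}\label{test}
For every small $r>0$ there is $U_r\in C^1(\rn)$ such that $U_r=x_1$ in $B_r$, $U_r=0$ outside $B_{2\sqrt r}$, and $\|\cl_IU_r\|_{L^2}^2\le C(n,p)\vz(r)$.
\end{lem}

\begin{proof}
Fix $m\ge\max\{3,2/(p-1)\}$. Choose $k\in C^2[0,\infty)$ with $k(\rho)=\rho$ for $\rho\le1$, and $k(\rho)=(2-\rho)_+^m$ near $2$ and beyond. We also require that in $(0,2)$ the function $k$ is positive and has only one critical point, a nondegenerate maximum. Let $U=k(|x|)x_1/|x|$.

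Just inside $\partial B_2$ we have $c(2-|x|)^m\le|DU|\le C$ and $|D^2U|\le C(2-|x|)^{m-2}$, so $|DU|^{p-2}|D^2U|$ is bounded there. In $B_2$ the function $U$ has two critical points, both nondegenerate, and $2(p-2)>-n$. Hence $V(DU)\in W^{1,2}(\rn)$. For $n\ge3$ take $U_r=rU(x/r)$.

For $n=2$ write $\tau=\log(1/|x|)$ and $T=\log(1/r)$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$. Put
$$\psi(\tau)=\frac{T^{-1/2}+\zeta(\tau/T)}{T^{-1/2}+1},\qquad U_r=\psi(\tau)^{\frac1{p-1}}\sqrt r\,U(x/\sqrt r).$$
On $\{|x|\ge\sqrt r\}$ the factor $\psi$ is constant and at most $T^{-1/2}$, so this region contributes at most $C/T$. On $\{r<|x|<\sqrt r\}$ we have $|\psi'|/\psi\le CT^{-1/2}$. Hence $|DU_r|\approx\psi^{1/(p-1)}$ there, and
$$|\cl_IU_r|\le\frac C{|x|}\Big(|\psi'|+|\psi''|+\frac{\psi'^2}\psi\Big)\le\frac C{T|x|}.$$
This region also contributes at most $C/T$.
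\end{proof}

\subsection{Necessity of \eqref{H1}}

Suppose that \eqref{H1} fails. Then $\limsup_{r\to0}\vz(r)^{-1}\int_{B_r}h(|x|)^2dx=\infty$. So we can choose successively radii $r_k\to0$, with $h(r_1)>0$, and functions $\chi_k\in C_c^\infty(B_{r_k}\setminus\overline{B_{2\sqrt{r_{k+1}}}})$ such that
$$0\le\chi_k\le h(|x|),\qquad\int\chi_k^2=k\vz(r_k)\le2^{-k}.$$
Set
$$a=1+\sum_k\chi_k\frac{\sin(m_kx_2)}{m_k},\qquad A=a^{2/p}I.$$
Here $m_k$ is so large that $\|\chi_k\|_{C^1}/m_k\le\min\{2^{-k},h(r_1)\}$ and $\int_{\operatorname{supp}\chi_k}|\partial_2a|^2\ge\frac14\int\chi_k^2$. Then $A\in W^{1,2}(\Omega)$ is uniformly elliptic, $|DA|\le Ch(|x|)\one_{B_{r_1}}$, and $|\partial_1a|\le1$.

We have $V_A=aV$, and $a=1$ on $B_{2\sqrt{r_k}}\setminus B_{r_k}$. Thus $\cl_AU_{r_k}=\cl_IU_{r_k}-\one_{B_{r_k}}\partial_1a$, and
$$\|\cl_AU_{r_k}\|_{L^2}^2\le C\vz(r_k),\qquad\|DV_A(DU_{r_k})\|_{L^2}^2\ge\int_{B_{r_k}}|Da|^2\ge\frac k4\vz(r_k).$$
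So \eqref{est} fails.

\subsection{Necessity of \eqref{H2} for $p>n/2$}

Suppose that $p>n/2$, that \eqref{H1} holds, and that \eqref{H2} fails for some $\delta>0$. We use a nonlinear version of Meyers' example \cite{Me}, with an exponent that varies from scale to scale. Since $p>n/2$, we can fix $b_0$ with
\begin{equation}\label{b0}
\frac{n-2}{2(p-1)}<b_0<\min\Big\{1,\frac{n-1}{p-1}\Big\}.
\end{equation}
Put $a(\tau)=e^{-\tau}h(e^{-\tau})$ for $\tau\ge0$. By \eqref{H1}, $a$ is bounded, and it tends to $0$ if $n=2$. For an interval $J=[\tau,\tau']$ let $\langle J\rangle=\log(\vz(e^{-\tau})/\vz(e^{-\tau'}))$. Our assumption says that $\sup_J\big(\int_Ja-\delta\langle J\rangle\big)=\infty$.

\medskip\noindent{\it Step 1. The exponent.}
We claim that there is a Lipschitz function $\bar b$ on a half line $[\tau_*,\infty)$ such that $0\le\bar b\le b_0$, $\bar b+|\bar b'|\le Ca$, and
\begin{equation}\label{unb}
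\sup_{J\subset[\tau,\infty)}\Big(2(p-1)\int_J\bar b-\langle J\rangle\Big)=\infty\qquad\text{for every }\tau\ge\tau_*.
\end{equation}
Let $a_T(\tau)=\frac1T\int_{\tau-T}^\tau a$. Since $e^\tau a(\tau)$ is nondecreasing, $a_T+|a_T'|\le C_Ta$. Also $|\int_Ja_T-\int_Ja|\le C_T$. Removing from $J$ its part in a fixed interval $[0,\tau]$ changes $\int_Ja$ and $\langle J\rangle$ by bounded amounts. So for $n=2$ we may take $\bar b=a_1/(2(p-1)\delta)$, with $\tau_*$ large.

For $n\ge3$ we have $\langle J\rangle=(n-2)|J|$. The function $\mathsf m(T)=\sup_{|J|=T}\int_Ja$ is subadditive, so
$$\mathsf d:=\lim_{T\to\infty}\mathsf m(T)/T=\inf_T\mathsf m(T)/T.$$
The failure of \eqref{H2} gives $\mathsf d\ge\delta(n-2)>0$. By \eqref{b0} there is $\mathsf d'>\mathsf d$ with $2(p-1)b_0\mathsf d/\mathsf d'>n-2$. Choose $T$ with $\mathsf m(T)\le\mathsf d'T$, and let $\bar b=b_0a_T/\mathsf d'$. Then $\bar b\le b_0$. There are arbitrarily long intervals with $\int_Ja\ge\mathsf d|J|-1$, and these give \eqref{unb}. The claim is proved.

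Choose intervals $J_k=[\tau_k,\tau_k']$ on which the expression in \eqref{unb} exceeds $k$. Writing $r_k=e^{-\tau_k}$ and $r_k'=e^{-\tau_k'}$, we arrange that $r_1$ is small and $2\sqrt{r_{k+1}}<r_k'$. Let $b=\bar b\min\{1,\operatorname{dist}(\cdot,\partial J_k)\}$ on $J_k$, and $b=0$ elsewhere. Then $0\le b\le b_0$, $b+|b'|\le Ca$, and
\begin{equation}\label{blow}
\Lambda_k^2\,\frac{\vz(r_k')}{\vz(r_k)}\to\infty,\qquad\text{where }\Lambda_k=\exp\Big((p-1)\int_{J_k}b\Big).
\end{equation}

\medskip\noindent{\it Step 2. The coefficients.}
Evaluate $b$ at $\tau=\log(1/|x|)$, and put $\Pi=x\otimes x/|x|^2$,
$$\xi=e_1-b\,\Pi e_1,\qquad\mathsf B=\frac1{1-b}\Pi+\Big(1-\frac{p-1}{n-1}b\Big)(I-\Pi),\qquad A=|\xi|_{\mathsf B}^{2(2-p)/p}\,\mathsf B.$$
By \eqref{b0}, $A$ is uniformly elliptic. It is a smooth function of $(b,x/|x|)$ which equals $I$ when $b=0$. Hence $|DA|\le C(b+|b'|)/|x|\le Ch(|x|)\one_{B_{r_1}}$, and $A\in W^{1,1}(\Omega)$. The scalar factor in $A$ is chosen so that $V_A(\xi)=\mathsf B\xi$.

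\medskip\noindent{\it Step 3. The solutions.}
Let $\phi_k=\exp\int_{\tau_k}^{\max\{\tau,\tau_k\}}b$ and $u_k=\phi_kU_{r_k}$. In $B_{r_k}\setminus\{0\}$ we have $Du_k=\phi_k\xi$ and
$$V_A(Du_k)=\phi_k^{p-1}\Big(e_1-\frac{p-1}{n-1}\,b\,(I-\Pi)e_1\Big).$$
This field is divergence free. Indeed, $(I-\Pi)e_1$ is orthogonal to $x$, and
$$\partial_1\phi_k^{p-1}=-(p-1)b\,\phi_k^{p-1}\frac{x_1}{|x|^2},\qquad\dv\big((I-\Pi)e_1\big)=-(n-1)\frac{x_1}{|x|^2}.$$
Moreover $\phi_k\le|x|^{-b_0}$ there, and \eqref{b0} gives $pb_0<n$ and $(p-1)b_0<n-1$. So $u_k\in W^{1,p}(\Omega)$, and no mass is created at the origin. In $B_{2\sqrt{r_k}}\setminus B_{r_k}$ we have $A=I$ and $u_k=U_{r_k}$, and $V_A(Du_k)$ is continuous across $\partial B_{r_k}$. Therefore $\cl_Au_k=\cl_IU_{r_k}$ in $\Omega$.

The field $V_A(Du_k)$ has compact support in $B_1$, and $|V_A(Du_k)|\ge c\Lambda_k$ in $B_{r_k'}$. The capacity of $B_r$ relative to $B_1$ is at least $c\vz(r)$. If \eqref{est} held, Lemma \ref{test} would give
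$$c\Lambda_k^2\vz(r_k')\le\|DV_A(Du_k)\|_{L^2}^2\le C\|\cl_IU_{r_k}\|_{L^2}^2\le C\vz(r_k),$$
contrary to \eqref{blow}. This completes the proof of Theorem \ref{main}.\qed

\begin{rem}
For $n=2$ and $h=1/(r\log(e/r))$, condition \eqref{H1} holds and \eqref{H2} fails for $\delta<1$. The matrix just constructed is then continuous, and it satisfies \eqref{trace} by \eqref{hardy}. So the Dini condition in Theorem \ref{cont}(ii) cannot be omitted.
\end{rem}

\end{document}
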